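# Orbits and local functional equations for a class of weakly spherical prehomogeneous spaces, without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ be an absolutely simple graded Lie algebra over a local field of characteristic $0$, and let $P$ be one of the very special parabolic subgroups introduced by I. Muller. She proved, type by type, that $P$ has finitely many orbits in $\mathfrak g_{\pm1}$, and that at every singular point the character of some relative invariant is nontrivial on the connected stabilizer. We give a short proof of this theorem that rests on $\mathfrak{sl}_2$-theory and uses no classification. It shows in addition that the character can be that of any fundamental invariant vanishing at the point. The abstract functional equations of the associated zeta functions follow, by one argument for all local fields.

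## Introduction

For a regular prehomogeneous vector space, one expects the Fourier transform of a product of complex powers of the relative invariants to be a similar product on the dual space [SS]. On the open orbits this follows from homogeneity. The difficulty is to exclude terms supported on the singular set, and over a $p$-adic field F. Sato [Sa] reduced it to a condition on the singular orbits.

**1.** Muller [Mu] studied this question for spaces of parabolic type. A graded simple Lie algebra $\mathfrak g$, together with a suitable decomposition of twice its grading element, defines a parabolic subgroup $P$ acting on $\mathfrak g_1$ with relative invariants $F_1,\dots,F_p$. Her Théorème 2.1.1 verifies Sato's condition for $(P,\mathfrak g_{\pm1})$, and her Théorème 3.5.2 gives the functional equations.

The proof of the first theorem treats the commutative, classical and exceptional cases separately. It uses lists of the possible subgroups, explicit computations with roots, earlier classifications of orbits and, for one family, a theorem of Hille and Röhrle [HiR]. For commutative $\mathfrak g_1$, see also [MRS], [HaR] and Panyushev's uniform description of the Borel orbits in abelian ideals [Pa]. We know of no proof without classification when $\mathfrak g_2\ne0$.

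**2.** We reprove both theorems in full. Muller's explicit computation of the coefficients of the functional equations (her Sections 4–8) is not treated here.

The proof has two ideas.

- In a grading of length five, the only obstruction to splitting off the lowest component of a vector is a term of weight $-1$ for the corresponding $\mathfrak{sl}_2$. Such a term produces an $\mathfrak{sl}_3$, whose principal $\mathfrak{sl}_2$ has no odd weights. This leads to a normal form.
- The semisimple elements of the relevant $\mathfrak{sl}_2$-triples all lie on one Euclidean sphere. Strict convexity then supplies the required one-parameter subgroups of the stabilizers.

Lemma 2.2.1 is a graded form of the slice argument of Kostant [Ko]. Eliminations of this kind occur in [Mu, §2.2] and [Pa], and particular cases of the element $u$ of §2.4 occur in [Mu, §§2.3–2.5]. Moving a grading in the direction of a semisimple element of a triple is an idea taken from instability theory [Ke]. For $p=2$, gradings like those of Lemma 1.2.1 are studied in [AFS]. From [Mu] we take the setting and the invariants $F_k$, but our proofs use none of its lemmas.

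**3.** Section 1 fixes the notation and determines the weights. Section 2 contains the normal form and the theorem on orbits. Section 3 deduces the functional equations.

## 1. The spaces under consideration

### 1.1 Notation

Let $\mathbb F$ be a local field of characteristic $0$. Let $\mathfrak g=\bigoplus\mathfrak g_n$ be an absolutely simple Lie algebra over $\mathbb F$, graded by an element $H_0$, with Killing form $B$. We assume that the $\mathfrak g_0$-module $\mathfrak g_1$ is absolutely irreducible. Let $\mathbf G$ be the centralizer of $H_0$ in the adjoint group.

An element $a\in\mathfrak g$ is *rational* if $\operatorname{ad}a$ is diagonalizable with rational eigenvalues. A phrase such as "$a\ge0$ on $W$" refers to these eigenvalues. The form $B$ is positive definite on every $\mathbb Q$-space of commuting rational elements.

A *triple* is an element $(e,h,e^-)$ of $\mathfrak g_1\times\mathfrak g_0\times\mathfrak g_{-1}$, possibly zero, such that
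$$[h,e]=2e,\qquad[h,e^-]=-2e^-,\qquad[e,e^-]=h .$$
We call $h$ a *characteristic* of $e$. The triple is *homogeneous* for a commuting family of rational elements if $e$ and $e^-$ are eigenvectors with opposite eigenvalues. Besides elementary $\mathfrak{sl}_2$-theory we use two standard facts.

**(T1)** (Graded Jacobson–Morozov theorem, see [Vi].) Let $\mathfrak z$ be a subalgebra reductive in $\mathfrak g$, for example the centralizer of a semisimple subalgebra. Suppose it is stable under a commuting family of rational elements containing $H_0$. Then every common eigenvector $e\in\mathfrak z_1$ belongs to a homogeneous triple in $\mathfrak z$.

**(T2)** If $(e,h,e^-)$ is a triple and $[z,e]=0$, then $B(z,h)=B([z,e],e^-)=0$.

Assume that $2H_0$ is a characteristic, and that
$$2H_0=H_1+\dots+H_p ,$$
where the $H_i$ are commuting nonzero characteristics with $H_i\ge0$ on $\bigoplus_{n>0}\mathfrak g_n$. The very special elements of [Mu, §1.4] satisfy these conditions. We allow $p=1$.

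Let $\mathfrak t$ be the span of the $H_i$, and let $\mathfrak g^\mu$, for $\mu=\sum\mu_i\epsilon_i\in\mathbb Z^p$, be its weight spaces. Thus $\mathfrak g^\mu$ has degree $\frac12\sum\mu_i$. Put $\mathfrak l=\mathfrak g^0$. Let $\mathfrak n$ be the sum of the $\mathfrak g^\mu\subset\mathfrak g_0$ for which the last nonzero coordinate of $\mu$ is positive. Then $\mathfrak p=\mathfrak l\oplus\mathfrak n$ is the Lie algebra of a parabolic subgroup $\mathbf P=\mathbf L\mathbf N$ of $\mathbf G$. We write $P=\mathbf P(\mathbb F)$.

For $1\le k\le p$ put
$$K_k=H_1+\dots+H_k,\qquad V_k=\{x\in\mathfrak g_1:[K_k,x]=2x\},$$
and let $\operatorname{pr}_k:\mathfrak g_1\to V_k$ be the projection along the other eigenspaces of $K_k$. As in [Mu], $F_k$ is the fundamental (that is, irreducible) relative invariant of $V_k$ under the centralizer of $K_k$ in $\mathbf G$, composed with $\operatorname{pr}_k$. Its degree is $d_k$.

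Replace $(H_0;H_1,\dots,H_p)$ by $(-H_0;-H_p,\dots,-H_1)$. This preserves the hypotheses and the group $\mathbf P$, and exchanges $\mathfrak g_1$ with $\mathfrak g_{-1}$. It defines polynomials $F_k^*$ of degree $d_k^*$ on $\mathfrak g_{-1}$. It therefore suffices to treat $\mathfrak g_1$.

### 1.2 Some properties

Choose triples $(X_i,H_i,X_i^-)$. The weights of $\mathfrak g_1$ have nonnegative coordinates with sum $2$, so $X_i\in\mathfrak g^{2\epsilon_i}$. Likewise $X_i^-\in\mathfrak g^{-2\epsilon_i}$. By (T2), the $H_i$ are pairwise orthogonal. Put
$$q(H)=B(H,\,2H_0-H).$$
Using (T2) once more, with $z=2H_0-h$, we get
$$q(K_k)=0,\qquad q(h)=0\ \text{ for every characteristic }h. \tag{1}$$

**Lemma 1.2.1.** *Suppose $p\ge2$.*

1. *We have $\mathfrak g_n=0$ for $|n|\ge3$. The weights of $\mathfrak g_1$ have the form $\epsilon_i+\epsilon_j$ and those of $\mathfrak g_2$ the form $2\epsilon_i+2\epsilon_j$, with $i\le j$. The weights of $\mathfrak n$ have the form $\epsilon_j-\epsilon_i$ or $2\epsilon_j-2\epsilon_i$, with $i<j$.*
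2. *If $\mathfrak g_2\neq0$, then either* (I) *all weights lie in $2\mathbb Z^p$, or* (II) *$p=2$ and $\mathfrak g_2=\mathfrak g^{(2,2)}$.*

*Proof.* Let $\Lambda$ be a subgroup of $\mathbb Z^p$ that does not contain all the weights. The $\mathfrak g^\nu$ with $\nu\notin\Lambda$ generate an ideal, hence all of $\mathfrak g$. So no nonzero element commutes with all of them.

1) By the triple $(X_i,H_i,X_i^-)$, we may replace a coordinate $\mu_i$ of a weight by $-\mu_i$, or by $\mu_i-2$ if $\mu_i>0$, and obtain another weight. So consider a nonzero weight $\mu$ with nonnegative coordinates.

Changing the sign of a nonzero $\mu_i$ gives a weight of degree $\le0$, whence $\mu_i\ge\sum_{j\ne i}\mu_j$. Therefore $\mu=n(\epsilon_i+\epsilon_j)$ with $i\le j$, and we must show that $n\le2$. If $i<j$ and $n\ge3$, the weight $(n-2)\epsilon_i+n\epsilon_j$ contradicts what we have just proved. If $i=j$ and $n\geq3$, then $\mathfrak g^\mu$ commutes with all $\mathfrak g^\nu$, $\nu\notin\mathbb Z\epsilon_i$, which is impossible.

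2) If (I) fails, some $\epsilon_i+\epsilon_j$ with $i\ne j$ is a weight. Let $\mu$ be a weight of $\mathfrak g_2$, and take $\Lambda=\{\nu:\nu_i\text{ even}\}$. There is a weight $\nu=\pm\epsilon_i\pm\epsilon_l$, $l\neq i$, such that $\mu+\nu$ is a weight. By parity $\mu+\nu$ has the same form as $\nu$, so $\mu=2\epsilon_i+2\epsilon_l$. In the same way $\mu_j\ne0$, so $\mu=2\epsilon_i+2\epsilon_j$. The pair $\{i,j\}$ is thus unique. Hence the spaces $\mathfrak g^{\pm\epsilon_i\pm\epsilon_j}$ generate $\mathfrak g$, and $p=2$. ∎

For any triple and any $m>0$, $(\operatorname{ad}e)^m$ is injective where $h=-m$, and $(\operatorname{ad}e^-)^m$ is injective where $h=m$. So for $p\ge2$, every characteristic satisfies
$$n-2\le h\le n+2\quad\text{on }\mathfrak g_n. \tag{2}$$

**Lemma 1.2.2.** *The polynomial $F_k$ is relatively invariant under $\mathbf P$, and its character $\chi_k$ satisfies*
$$d\chi_k(u)=2d_k\,\frac{B(u,K_k)}{B(K_k,K_k)}\qquad(u\in\mathfrak l).$$
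*If $K_k$ is a characteristic of $\operatorname{pr}_k(x)$, then $F_k(x)\neq0$.*

*Proof.* Let $\mathfrak c$ be the centralizer of $K_k$ in $\mathfrak g_0$. The space $V_k$ is the top eigenspace of $K_k$ in $\mathfrak g_1$, and $K_k\le0$ on $\mathfrak p$. This gives the invariance. It also shows that the $\mathfrak c$-module $V_k$ is absolutely irreducible.

By Schur's lemma, $\mathfrak c$ is spanned by $K_k$, by $[\mathfrak c,\mathfrak c]$, and by central elements acting trivially on $V_k$. Both sides of the formula equal $2d_k$ at $K_k$. Both vanish on the other elements: for a central one, apply (T2) to $X_1,\dots,X_k\in V_k$.

Under the last hypothesis, $[\mathfrak c,\operatorname{pr}_k(x)]=V_k$. So $\operatorname{pr}_k(x)$ has an open orbit, on which $F_k$ does not vanish. ∎

## 2. A result on the orbits

### 2.1 The result

**Theorem 2.1.1.**

1. *$P$ has finitely many orbits in $\mathfrak g_1$.*
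2. *If $x\in\mathfrak g_1$ and $F_k(x)=0$, there is a one-parameter subgroup $\gamma:\mathbb G_m\to\mathbf P_x$, defined over $\mathbb F$, with $\chi_k\circ\gamma\ne1$. In particular $\chi_k$ is nontrivial on $(\mathbf P_x)^0$.*
3. *Over $\overline{\mathbb F}$, the set $\{F_1\cdots F_p\ne0\}$ is a single $\mathbf P$-orbit.*

*The same holds for $\mathfrak g_{-1}$, with the $F_k^*$ and their characters $\chi_k^*$.*

Points 1 and 2 contain Théorème 2.1.1 of [Mu]. In the proof, the field is required to be local only in passing from $\overline{\mathbb F}$ to $\mathbb F$ in point 1.

### 2.2 Technical lemmas

In the first two lemmas, $p\ge2$.

Call a rational element $\lambda\in\mathfrak l$ *admissible* if $\lambda>0$ on $\mathfrak n$. We call its eigenvalues *levels*. For a $\lambda$-stable space $W$, we write $W[m]$ for the part of level $m$ and $W[>m]$ for the part of higher level. Since $\lambda<0$ on the nilradical opposite to $\mathfrak n$,
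$$\mathfrak g_0[0]\subset\mathfrak l,\qquad\mathfrak g_0[>0]\subset\mathfrak p .$$

Below, $\mathfrak z$ is a subalgebra reductive in $\mathfrak g$ and stable under $H_0$ and $\lambda$. We write $y\sim y'$ if $y'$ is obtained from $y$ by automorphisms $\exp\operatorname{ad}z$ with $z\in\mathfrak z\cap\mathfrak p$ nilpotent. These belong to $P$ and fix everything that commutes with $\mathfrak z$.

**Lemma 2.2.1.** *Let $\lambda$ be admissible, and let $(e,h,e^-)$ be a $\lambda$-homogeneous triple in $\mathfrak z$ with $e$ of level $m$. If $y\in e+\mathfrak z_1[>m]$, then*
$$y\sim e+b+c,\qquad b,c\in\mathfrak z_1[>m],$$
*where $[h,b]=-b$ and $c$ commutes with the triple.*

*Proof.* For each $n>m$ we have
$$\mathfrak z_1[n]=[\mathfrak z_0[n-m],e]\oplus\big(\mathfrak z_1[n]\cap\ker\operatorname{ad}e^-\big).$$
For $z\in\mathfrak z_0[n-m]$, the automorphism $\exp\operatorname{ad}z$ changes $y$ by $[z,e]$ plus terms of level $>n$. Treating the levels in increasing order, we arrange that $y-e$ commutes with $e^-$. On $\mathfrak g_1\cap\ker\operatorname{ad}e^-$ we have $h\le0$, and $h\ge-1$ by (2). The component on which $h=0$ commutes with the triple. ∎

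**Definition 2.2.2.** A *block* is a subalgebra of one of the following two kinds, together with a *base vector* $v$.

- An $\mathfrak{sl}_2$-block is spanned by a nonzero $\mathfrak t$-homogeneous triple $(v,h_v,v^-)$.
- An $\mathfrak{sl}_3$-block has Chevalley generators given by two $\mathfrak t$-homogeneous triples $(e,h_e,e^-)$ and $(f,h_f,f^-)$, where $e\in\mathfrak g^{2\epsilon_i}$, $f\in\mathfrak g^{2\epsilon_j}$ and $i<j$. Its base vector is $v=e+f$, with characteristic $h_v=2(h_e+h_f)$.

**Lemma 2.2.3.** *Let $\lambda$ be admissible and let $\mathfrak z$ be also $\mathfrak t$-stable. Let $(e,h,e^-)$ be a triple in $\mathfrak z$, homogeneous for $\mathfrak t$ and $\lambda$, with $e\in\mathfrak g^{2\epsilon_i}$ of level $m$. Let $f\in\mathfrak z\cap\mathfrak g^{2\epsilon_j}$, $j>i$, be nonzero, of level $m$, and such that $[h,f]=-f$.*

*If $y\in e+f+\mathfrak z_1[>m]$, then $y\sim v+c$, where $v$ is the base vector of an $\mathfrak{sl}_3$-block in $\mathfrak z$ and $c\in\mathfrak z_1$ commutes with this block.*

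*Proof.* Choose a triple $(f,h_f,f^-)$ in $\mathfrak z$, homogeneous for $\mathfrak t$, $\lambda$ and $h$. The elements $[e^-,f]$ and $[e,f^-]$ of $\mathfrak g_0$ have $h$-weights $-3$ and $3$, so they vanish by (2). Hence
$$e=e_1+e_0,\qquad e^-=e_1^-+e_0^- ,$$
where $e_1$ and $e_1^-$ have $h_f$-weights $-1$ and $1$, while $e_0$ and $e_0^-$ commute with the triple of $f$. These four components are homogeneous for $\mathfrak t$, $\lambda$ and $h$.

We have $[e_1,e_0^-]=[e_0,e_1^-]=0$, because $[e,e^-]=h$ commutes with $h_f$. We also have $[e_0,e_1]=[e_0^-,e_1^-]=0$, by (2) applied to $h_f$ on $\mathfrak g_{\pm2}$. So $(e,h,e^-)$ is the sum of two commuting triples $(e_1,h_1,e_1^-)$ and $(e_0,h_0,e_0^-)$.

Since $h_0$ commutes with $f$,
$$[h_1,f]=-f,\qquad[h_f,e_1]=-e_1,\qquad[e_1^-,f]=[e_1,f^-]=0 .$$
The Serre relations hold because $\mathfrak g_{\pm3}=0$. Thus the triples of $e_1$ and $f$ generate an $\mathfrak{sl}_3$-block, with base vector $v=e_1+f$.

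Put $\tau=h_1+h_f$. It has integer eigenvalues, acts by $1$ on $v$, and kills $e_0$. For small rational $\delta>0$, the element $\lambda-\delta\tau$ is admissible, and $v$ is the lowest component of $y$ with respect to it. Apply Lemma 2.2.1 to the principal triple $(v,\,2\tau,\,2e_1^-+2f^-)$. As $2\tau$ has only even eigenvalues, $b=0$.

Finally, $c$ commutes with the principal triple, and also with $[e_1,f]\in\mathfrak g_2$ because $\mathfrak g_3=0$. These elements generate the block. ∎

The last lemma is the usual rigidity of semisimple Lie algebras (compare [Ri], [Vi]).

**Lemma 2.2.4.** *Over $\overline{\mathbb F}$, let a torus $\mathbf T$ act by automorphisms on an algebraic group $\mathbf Z$ and on a semisimple Lie algebra $\mathfrak s$. Then the $\mathbf T$-equivariant homomorphisms $\mathfrak s\to\operatorname{Lie}\mathbf Z$ form finitely many orbits under $(\mathbf Z^{\mathbf T})^0$.*

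*Proof.* A tangent vector to the variety of these homomorphisms is a $\mathbf T$-invariant $1$-cocycle. By Whitehead's lemma it is the coboundary of an element of $\operatorname{Lie}\mathbf Z$, which we may replace by its $\mathbf T$-invariant component. So every orbit is open, and there are only finitely many. ∎

### 2.3 A normal form

**Proposition 2.3.1.** *Every $x\in\mathfrak g_1$ is $P$-conjugate to an element*
$$v_1+\dots+v_r+y ,$$
*where the $v_i$ are the base vectors of pairwise commuting blocks. Either $y=0$, or $p=2$ and $y=e+d+y'+y''$. In the latter case the four terms belong to triples commuting with the blocks, with characteristics $h,h_d,h',h''$, and:*

- (a) *$e\in\mathfrak g^{(2,0)}$ and $0\neq d\in\mathfrak g^{(1,1)}$. Their triples are $\mathfrak t$-homogeneous and commute, so that $E=e+d$ has a triple with characteristic $h_E=h+h_d$.*
- (b) *$\lambda=h-2H_1$ is admissible. The triples of $E,y',y''$ are $\lambda$-homogeneous and commute pairwise, and $E,y',y''$ have levels $-2,-1,0$.*

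*Proof.* For $p=1$ this is (T1), so let $p\geq2$. Write a conjugate of $x$ as $v_1+\dots+v_r+y$, where the blocks commute with each other and with $y$, and $r$ is as large as possible. Let $\mathfrak z$ be the centralizer of the blocks. By maximality, no further block can be split off from $y$ within $\mathfrak z$. Suppose that $y\ne0$.

**1) The lowest component.** Put $\eta_l=-3^{-l}$ and $\eta=\sum\eta_lH_l$. This element is admissible and separates the weights of $\mathfrak g_1$. Let $e$ be the lowest nonzero component of $y$, and choose a $\mathfrak t$-homogeneous triple $(e,h,e^-)$ in $\mathfrak z$. By Lemma 2.2.1 we may assume that $y=e+b+c$, and $b\ne0$ by maximality.

No nonzero $\mathfrak t$-component of $b$ commutes with $e$. Its weight differs from that of $e$, and the sum of the two is a weight of $\mathfrak g_2$. By Lemma 1.2.1, $e\in\mathfrak g^{2\epsilon_i}$ for some $i$, and $b\in\bigoplus_{l>i}\mathfrak g^{2\epsilon_l}$. Moreover $\mathfrak g_2\neq0$, so (I) or (II) holds.

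**2) Case (I) is impossible.** Let $f\in\mathfrak g^{2\epsilon_j}$ be the first nonzero component of $b$. Put
$$\kappa=\tfrac23(\eta_j-\eta_i),\qquad\lambda=\eta+\kappa h .$$
By the choice of the $\eta_l$, we have $0<\kappa<|\eta_l-\eta_i|$ for all $l\ne i$.

On a weight space of $\mathfrak n$ involving the indices $i$ and $l$, we have $\eta=2|\eta_l-\eta_i|$ and $h\ge-2$. The other weight spaces of $\mathfrak n$ commute with $e$ and $e^-$, so $h=0$ on them. Hence $\lambda$ is admissible.

The vectors $e$ and $f$ both have level $2\eta_i+2\kappa=2\eta_j-\kappa$. The other components of $b$ have levels $2\eta_l-\kappa$ with $l>j$. Those of $c$ have levels $2\eta_l$ with $l>i$. All these levels are higher. So Lemma 2.2.3 splits off a block, a contradiction.

**3) Case (II): enlarging the lowest component.** Now $e\in\mathfrak g^{(2,0)}$, $b\in\mathfrak g^{(0,2)}$, and $c=d+c_0$ with $d\in\mathfrak g^{(1,1)}$ and $c_0\in\mathfrak g^{(0,2)}$. Choose a $\mathfrak t$-homogeneous triple for $d$ in $\mathfrak z$ that commutes with the triple of $e$. Define $E$, $h_E$ and $\lambda$ as in the statement, and put $E^-=e^-+d^-$.

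All weights satisfy $|\mu_1|\le2$. So the argument for (2) gives $|h-\mu_1/2|\le1$ on $\mathfrak g^\mu$. The levels are integers, and therefore
$$\lambda\ge1\ \text{ on }\mathfrak n,\qquad\lambda\le-1\ \text{ on }\mathfrak g^{(2,0)}\oplus\mathfrak g^{(1,1)} . \tag{3}$$
In particular $\lambda$ is admissible. By (2) we also have
$$\lambda=h-4,\qquad h\ge0,\qquad h_d\ge0\qquad\text{on }\mathfrak g_2 . \tag{4}$$

The vectors $E,b,c_0$ have levels $-2,-1,0$. By Lemma 2.2.1,
$$y\sim E+f+c' ,$$
where $f$ and $c'$ have levels $\ge-1$, $[h_E,f]=-f$, and $c'$ commutes with the triple of $E$.

Suppose that $f\ne0$. Then $w=[E,f]\in\mathfrak g_2$ has levels $\ge-3$ and $h_E$-weight $1$. By (4), its $h$-weight is $1$ and its $h_d$-weight is $0$. Since $w$ commutes with $d$, it also commutes with $d^-$. We have $[E^-,f]=0$ by (2), so
$$f=[E^-,w]=[e^-,w].$$
Thus $f\in\mathfrak g^{(0,2)}$, $[h,f]=-f$ and $[h_d,f]=0$.

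For small rational $\delta>0$, consider $\lambda+\frac13h_E+\delta h_d$. It is admissible, by (3) and because $h_E\geq-2$ on $\mathfrak n$. For this element $e$ and $f$ have level $-\frac43$, $d$ has level $-\frac43+2\delta$, and $c'$ has levels $\ge-1-O(\delta)$. Lemma 2.2.3 then splits off a block, a contradiction.

Hence $f=0$. It follows that $d\ne0$, since otherwise the triple of $e$ would split off.

**4) Case (II): the remaining terms.** Let $\mathfrak z'$ be the centralizer in $\mathfrak z$ of the triple of $E$. By (4), $\mathfrak z'_2$ has level $-4$. Let $y'$ be the component of $c'$ of level $-1$, and choose a $\lambda$-homogeneous triple for it in $\mathfrak z'$.

Apply Lemma 2.2.1 in $\mathfrak z'$. The term $b$ that it produces is zero, since otherwise $[y',b]$ would be a nonzero element of $\mathfrak z_2'$ with levels $\ge-1$. So $c'\sim y'+y''$, where $y''$ has levels $\ge0$ and commutes with the triple of $y'$.

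By (3), $y''\in\mathfrak g^{(0,2)}$. This space commutes with $d$, so $h_d\ge0$ on it. As $[h_E,y'']=0$, we get $\lambda=h=-h_d\le0$ on the components of $y''$. Thus $y''$ has level $0$, and (T1) provides its triple. ∎

Note that $h'$ and $h''$ lie in $\mathfrak g_0[0]\subset\mathfrak l$. They commute with $\lambda$ and $H_1$, hence with $h$.

### 2.4 Proof of Theorem 2.1.1

**1) Finiteness.** We first work over $\overline{\mathbb F}$. Consider the blocks of a normal form, together with the triples of $e$ and $d$ when $y\neq0$. They define an injective graded homomorphism into $\mathfrak g$ from one of finitely many $\mathbb Z^p$-graded semisimple Lie algebras. By Lemma 2.2.4, there are finitely many such homomorphisms up to $\mathbf L$.

Fix one for which $y\ne0$. The triples of $y'$ and $y''$ give a homomorphism, graded for $H_0$ and $\lambda$, from $\mathfrak{sl}_2\times\mathfrak{sl}_2$ to the centralizer of the blocks and of the triple of $E$. By Lemma 2.2.4 again, these homomorphisms form finitely many orbits under a connected group. That group fixes $v_1+\dots+v_r+E$, and its Lie algebra lies in $\mathfrak g_0[0]\subset\mathfrak l$. So $\mathbf P$ has finitely many orbits.

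Over a local field of characteristic $0$, the rational points of a homogeneous space of a linear algebraic group form finitely many orbits under the rational points of the group [Se, III.4.4, Théorème 5]. This proves point 1.

**2) The stabilizers.** Let $x$ be in normal form over $\mathbb F$. Fix $k$ and put $K=K_k$. To each summand $v$ among $v_1,\dots,v_r,y$ (omitting $y$ if it is zero) we attach an element $K_v\in\mathfrak l$, as follows.

| Summand $v$ | Condition | $K_v$ |
|---|---|---|
| $\mathfrak{sl}_2$-block | $[K,v]=av$, $a\in\{0,1,2\}$ | $\frac a2h_v$ |
| $\mathfrak{sl}_3$-block | $k<i$ | $0$ |
| $\mathfrak{sl}_3$-block | $i\le k<j$ | $\frac23h_e+\frac13h_v$ |
| $\mathfrak{sl}_3$-block | $j\le k$ | $h_v$ |
| $y$ | $k=1$ | $\frac12h+\frac14h_E+\frac14(h_E+h')$ |
| $y$ | $k=2$ | $h_E+h'+h''$ |

For a block, $K-K_v$ commutes with the whole block. For $y$, it commutes with $E$, $y'$ and $y''$. This is clear when $k=2$, and when $k=1$ it follows from
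$$K-K_y=-\tfrac12\big(\lambda+h_E+\tfrac12h'\big).$$
Being in $\mathfrak l$, the element $K-K_y$ then commutes with $e$ as well.

Each $K_v$ is a convex combination of commuting characteristics, $0$ being one. The function $q$ is strictly concave, and by (1) it vanishes at characteristics. Hence $q(K_v)\ge0$, with equality only if the combination reduces to a single characteristic. This excludes the case $a=1$ of the first row, the third row, and the fifth row (where $h_E\neq h$ because $d\ne0$). In every other case $K_v$ is a characteristic of $\operatorname{pr}_k(v)$.

Now put
$$u=K-\sum_vK_v .$$
This is a rational element of $\mathfrak l$ that commutes with $x$. By (T2), the decomposition $K=u+\sum K_v$ is orthogonal. There are two cases.

- If $u\ne0$, then $B(u,K)=B(u,u)>0$, so $d\chi_k(u)\ne0$ by Lemma 1.2.2. An integer multiple of $u$ defines the required one-parameter subgroup $\gamma$ of $\mathbf L_x$. In particular $F_k(x)=0$.
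- If $u=0$, then $0=q(K)=\sum q(K_v)$, so all the $q(K_v)$ vanish. Then $K$ is a characteristic of $\operatorname{pr}_k(x)$, and $F_k(x)\neq0$ by Lemma 1.2.2.

This proves point 2.

**3) The open orbit.** Let $x$ be in normal form over $\overline{\mathbb F}$, with every $F_k(x)\neq0$. Then $u=0$ for every $k$. By the table, $y=0$ and all blocks are $\mathfrak{sl}_2$-blocks with weights of the form $2\epsilon_i$. Grouping them by weight gives $x=x_1+\dots+x_p$, with commuting triples $(x_i,H_i,x_i^-)$.

By $\mathfrak{sl}_2$-theory, $x_1$ lies in the unique open $\mathbf L$-orbit of $\mathfrak g^{2\epsilon_1}$, and it determines $x_1^-$. The same argument applies to $x_2$ in the centralizer of the first triple, and so on. Hence all such $x$ are $\mathbf L$-conjugate. ∎

## 3. The associated zeta functions

### 3.1 The characters

**Lemma 3.1.1.** *We have $\chi_p^*=\chi_p^{-1}$ and, for $1\le k<p$,*
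$$\chi^*_{p-k}=\chi_k\,\chi_p^{-b_k},\qquad b_k=\frac{d_k+d^*_{p-k}}{d_p}\in\mathbb Z .$$

*Proof.* Sending $x$ to the third term of the triple $(x,2H_0,x^-)$ defines an equivariant birational map $\mathfrak g_1\dashrightarrow\mathfrak g_{-1}$. By Theorem 2.1.1(3), each $F_j^*(x^-)$ is a constant times a Laurent monomial in the $F_k(x)$. So each $\chi^*_j$ is a monomial in the $\chi_k$, and conversely.

By Lemma 1.2.2, $d\chi^*_{p-k}$ is a positive multiple of $B(K_k-K_p,\cdot)$, where $K_0=0$. Hence $\chi_p^*=\chi_p^{-a_0}$ and $\chi^*_{p-k}=\chi_k^{a_k}\chi_p^{-b_k}$, with positive integer exponents. This triangular system is invertible over $\mathbb Z$, so all the $a_k$ equal $1$. Evaluating the differentials at $H_0$ gives $b_k$. ∎

For a character $\pi=(\pi_1,\dots,\pi_p)$ of $(\mathbb F^*)^p$, put
$$\pi^*=\Big(\pi_{p-1},\dots,\pi_1,\ \pi_p^{-1}\prod_{k<p}\pi_{p-k}^{-b_k}\Big).$$
It is the character satisfying $\pi^*\circ\chi=\pi\circ\chi^*$, where $\chi=(\chi_k)$ and $\chi^*=(\chi^*_k)$. For the degrees listed in [Mu] we have $b_k=1$, except in two families where $p=2$ and $b_1=2$. So $\pi\mapsto\pi^*$ is the involution used there.

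Put $N=\dim\mathfrak g_1/d_p$. The proof of Lemma 1.2.2 also gives
$$|\det(g|\mathfrak g_1)|=|\chi_p(g)|^N\qquad(g\in P).$$

### 3.2 The functional equations

Let $P'$ be an open subgroup of finite index in $P$, for example $P$ itself or, over $\mathbb R$, its identity component. Let $S=\{F_1\cdots F_p=0\}$, and define $S^*$ similarly. By Theorem 2.1.1, $P'$ has finitely many orbits in $\mathfrak g_{\pm1}$, and those outside $S$ and $S^*$ are open.

Write $\pi=\omega|\cdot|^s$, with $\omega$ unitary and $s\in\mathbb C^p$. For an orbit $O\subset\mathfrak g_1\setminus S$ and a Schwartz–Bruhat function $f$, put
$$Z_O(f;\pi)=\int_Of(x)\prod_k\pi_k(F_k(x))\,dx .$$
This converges when all $\operatorname{Re}s_k\ge0$. Define $Z^*_{O^*}$ on $\mathfrak g_{-1}$ in the same way. Let $\mathcal F$ be the Fourier transform defined by an additive character and a nonzero multiple of $B$. We write $(gf)(x)=f(g^{-1}x)$.

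We use two general results of analysis.

**(Z1)** For a regular prehomogeneous space whose singular set is a hypersurface, the integrals $Z_O(\,\cdot\,;\omega|\cdot|^s)$ extend to meromorphic families of tempered distributions on $\mathbb C^p$ ([Sa]; see also [BG], [De]). No condition on the singular orbits is needed for this.

**(Z2)** ([Br], [BZ].) Let $T\ne0$ be a distribution supported on a closed union $S$ of finitely many $P'$-orbits, and suppose that $T(gf)=\psi(g)T(f)$ for a character $\psi$. Then for some $x\in S$ and some $n\ge0$, the character $\psi^{-1}\Delta$ of $P'_x$ is a subquotient of the $n$-th symmetric power of the complexified normal space to $P'x$. Here $\Delta$ is a quotient of the modulus characters of $P'$ and $P'_x$. In the $p$-adic case, $n=0$.

**Theorem 3.2.1** ([Mu, Théorème 3.5.2]). *The functions $Z_O$ and $Z^*_{O^*}$ extend meromorphically to $\mathbb C^p$. There are functions $a_{O^*,O}(\pi)$, meromorphic in $s$, such that*
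$$Z^*_{O^*}(\mathcal Ff;\pi)=\sum_Oa_{O^*,O}(\pi)\;Z_O\big(f;\pi^*|\cdot|^{-N1_p}\big),\qquad1_p=(0,\dots,0,1).$$
*The analogous equation expresses $Z_O(f;\pi)$ in terms of the zeta functions of $\mathcal Ff$.*

*Proof.* The space $(\mathbf P,\mathfrak g_1)$ is regular because $2H_0$ is a characteristic. So the continuation follows from Theorem 2.1.1(3) and (Z1).

By a change of variables, the distributions
$$f\mapsto Z^*_{O^*}(\mathcal Ff;\pi)\qquad\text{and}\qquad f\mapsto Z_O\big(f;\pi^*|\cdot|^{-N1_p}\big)$$
both transform by the character $\psi=\pi\circ\chi^*=\pi^*\circ\chi$. On the open orbit $O$ such a distribution is unique up to a scalar, and the second one is a nowhere vanishing density. This defines $a_{O^*,O}(\pi)$, which is meromorphic because it is a quotient of meromorphic functions. The difference $T$ of the two sides of the equation is supported on $S$.

Suppose that $T\ne0$ at some $s$ that is not a pole. Take $x$ from (Z2) and $\gamma$ from Theorem 2.1.1(2). Write $\chi_k(\gamma(t))=t^{n_k}$, so that $(n_k)\ne0$.

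At $\gamma(t)$, the value of $\Delta$ and the absolute values of the eigenvalues on the normal space are powers of $|t|$ with exponents in $\frac12\mathbb Z$. If $\pi^*=\omega^*|\cdot|^{s^*}$, it follows that
$$\sum_kn_k\operatorname{Re}s_k^*\in\tfrac12\mathbb Z .$$
Thus $s$ lies in a fixed countable union of real hyperplanes. Outside this union $T=0$, so $T$ vanishes identically by continuity.

For the second equation, exchange $\mathfrak g_1$ with $\mathfrak g_{-1}$, and $\mathcal F$ with its inverse. ∎

## References

[AFS] B. Allison, J. Faulkner, O. Smirnov, *Weyl images of Kantor pairs*, arXiv:1404.3339.

[BG] I. N. Bernstein, S. I. Gelfand, *Meromorphy of the function $P^\lambda$*, Funct. Anal. Appl. 3 (1969).

[BZ] I. N. Bernstein, A. V. Zelevinsky, *Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field*, Russian Math. Surveys 31 (1976).

[Br] F. Bruhat, *Sur les représentations induites des groupes de Lie*, Bull. Soc. Math. France 84 (1956).

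[De] J. Denef, *The rationality of the Poincaré series associated to the $p$-adic points on a variety*, Invent. Math. 77 (1984).

[HaR] P. Harinck, H. Rubenthaler, *Classification, structure, and associated local zeta functions for a class of $p$-adic symmetric spaces*, arXiv:2407.06667.

[HiR] L. Hille, G. Röhrle, *A classification of parabolic subgroups of classical groups with a finite number of orbits on the unipotent radical*, Transform. Groups 4 (1999).

[Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[Ko] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).

[Mu] I. Muller, *Une classe d'espaces préhomogènes de type parabolique faiblement sphériques*, arXiv:0810.3148.

[MRS] I. Muller, H. Rubenthaler, G. Schiffmann, *Structure des espaces préhomogènes associés à certaines algèbres de Lie graduées*, Math. Ann. 274 (1986).

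[Pa] D. I. Panyushev, *On the orbits of a Borel subgroup in abelian ideals*, arXiv:1407.6857.

[Ri] R. W. Richardson, *A rigidity theorem for subalgebras of Lie and associative algebras*, Illinois J. Math. 11 (1967).

[Sa] F. Sato, *On functional equations of zeta distributions*, Adv. Stud. Pure Math. 15 (1989).

[SS] M. Sato, T. Shintani, *On zeta functions associated with prehomogeneous vector spaces*, Ann. of Math. 100 (1974).

[Se] J.-P. Serre, *Cohomologie galoisienne*, Lecture Notes in Math. 5, Springer.

[Vi] E. B. Vinberg, *On the classification of the nilpotent elements of graded Lie algebras*, Soviet Math. Dokl. 16 (1975).
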